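\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Embedded solitary waves in a fifth-order equation\\ for gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By reducing the profile equation to a perturbed anharmonic oscillator, we prove that the Hamiltonian fifth-order KdV equation for gravity-capillary water waves has infinitely many branches of embedded solitary waves, as computations of Champneys and Groves suggested in 1997. Near the critical speed, we show that the Stokes constant has infinitely many real zeros, that all large ones are simple, and that they obey a previously predicted asymptotic law. Each of these simple zeros produces a curve of small-amplitude waves. Far from the critical speed, we show that for every value of the surface tension parameter there is an unbounded sequence of speeds carrying a positive solitary wave. After rescaling, these waves converge to a compacton. The proofs use no numerical input.
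\end{abstract}

\section{Introduction}

This paper concerns solitary waves of the fifth-order KdV equation
\begin{equation}\label{pde}
u_t+\tfrac{2}{15}u_{xxxxx}-bu_{xxx}+3uu_x+2u_xu_{xx}+uu_{xxx}=0,
\end{equation}
obtained by Craig \& Groves~\cite{CrG} as a Hamiltonian long-wave approximation of the gravity-capillary water wave problem. The parameter $b$ measures the deviation of the Bond number from $1/3$. A wave $u(x+at)$ of speed $-a$ which vanishes at infinity satisfies the profile equation
\begin{equation}\label{profile}
\tfrac{2}{15}u''''-bu''+au+\tfrac32u^2+uu''+\tfrac12(u')^2=0.
\end{equation}
By a \emph{solitary wave} we mean a nonzero solution of \eqref{profile} which tends to zero, together with its first three derivatives, as $x\to\pm\infty$.

We are interested in the supercritical case $a<0$. The origin is then a saddle-center, so a solitary wave travels at the same speed as a linear periodic wave. Such waves are called \emph{embedded}~\cite{YMK}. The stable and unstable manifolds are one-dimensional, and one generically finds only waves with ripples at infinity~\cite{L}. When the last two terms in \eqref{profile} are dropped, the classical results of Hammersley \& Mazzarino~\cite{HM} and Amick \& McLeod~\cite{AM} are nonexistence theorems. In contrast, \eqref{profile} has the explicit solutions
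\[
u=3\left(b+\tfrac12\right)\sech^2\left(\tfrac12\sqrt{3(2b+1)}\,x\right),\qquad a=\tfrac35(2b+1)(b-2),\quad -\tfrac12<b<2;
\]
see \cite{KO,CG}. Champneys \& Groves~\cite{CG} found numerically that this branch appears to be the first of an infinite sequence. Proving that there are infinitely many is the problem we address.

Previous work has concentrated on the singular limit $a\to0^-$ with $b<0$, where the obstruction to existence is exponentially small. Champneys~\cite{C} argued from a Melnikov function that countably many curves should emerge from this limit. Tovbis \& Pelinovsky~\cite{TP} proved that curves can emerge only from zeros of a Stokes constant $S$, and that every \emph{simple} zero produces one. Van den Berg \& King~\cite{BK} studied $S$ for large $|b|$ by exponential asymptotics. Very recently, Barrio, Gelfreich, L\'azaro \& Pacha~\cite{BGLP} derived by complex matching an oscillatory formula for $S$, which predicts an infinite sequence of zeros and their location. In their work the constant multiplying the oscillation is evaluated numerically, and the simplicity of the zeros is a numerical observation. An infinite sequence of homoclinic orbits was obtained rigorously by Baldom\'a, Guardia \& Pelinovsky~\cite{BGP} for a different equation, in which the oscillation comes from singularities of the limiting pulse. We know of no proof that \eqref{profile} has infinitely many branches in $a<0$, and of no existence result for large $|a|$.

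The paper is organized as follows. In Section~\ref{sec-profile} we use the first integral of \eqref{profile} to obtain a second-order normal form. In Section~\ref{sec-small} we study this normal form in the complex plane. There we prove the formula of \cite{BGLP} for complex values of the parameter, and show that the constant in it is not zero. Rouch\'e's theorem then supplies the simple zeros needed in \cite{TP}, and we obtain our first result.

\begin{thm}[Existence of Small-Amplitude Embedded Solitary Waves]\label{thm-small}
There are an integer $n_0$ and a decreasing sequence $(b_n)_{n\ge n_0}$ with
\[
b_n=-\frac{\pi^2}{120}\left(n-\frac1{16}+o(1)\right)^2\qquad\text{as }n\to\infty,
\]
such that exactly one curve of solitary waves with $a<0$ bifurcates from the zero solution of \eqref{profile} at each point $(a,b)=(0,b_n)$. No such curve bifurcates from any other point $(0,b)$ with $b\le b_{n_0}$.
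\end{thm}

In Section~\ref{sec-large} we turn to the opposite regime $a\to-\infty$. Here an oscillation is excited as the unstable manifold leaves the origin. We show that it survives up to the crest, and that its phase there can be tuned to make the solution symmetric. This gives our second result, which does not rely on \cite{TP}.

\begin{thm}[Existence of Large-Amplitude Embedded Solitary Waves]\label{thm-large}
There are $\delta>0$, an integer $n_1$, and pairwise disjoint compact connected sets
\[
\mathcal C_n\subset\big\{(a,b): a<0,\ |b|\le\delta|a|^{1/2}\big\},\qquad n\ge n_1,
\]
each meeting both curves $b=\pm\delta|a|^{1/2}$, such that \eqref{profile} has a positive even solitary wave $u$ for every $(a,b)\in\mathcal C_n$. As $n\to\infty$,
\[
a=-\left(\frac{\pi^2}{30}+o(1)\right)n^2,\qquad
\frac{u(x)}{|a|}\to\begin{cases}\cos^2(x/2),&|x|\le\pi,\\ 0,&|x|>\pi,\end{cases}
\]
uniformly on $\mathcal C_n$ and in $x$. In particular, for every $b\in\R$, equation \eqref{pde} has embedded solitary waves at an unbounded sequence of speeds.
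\end{thm}

\begin{rem}
It is natural to expect that the sets $\mathcal C_n$ are smooth and are continuations of the curves in Theorem~\ref{thm-small}. We do not prove this, nor do we prove that the remaining zeros of $S$, those with moderate $|b|$, are simple.
\end{rem}

\subsubsection*{Notation}
\begin{itemize}
\item[--] The letter $C$ denotes positive constants which may change from line to line.
\item[--] Fractional powers are principal values unless another branch is specified.
\item[--] For $Y>0$, or complex $Y$ near $1$, we set $h(Y)=\tfrac34\big(Y^{-1/3}-Y^{-5/3}\big)$. Note that $h(1)=0$ and $h'(1)=1$.
\end{itemize}

\section{The profile equation}\label{sec-profile}

Both rescalings of \eqref{profile} used below have the form
\begin{equation}\label{general}
u''''+g(u)u''+\tfrac12g_u(u)(u')^2=\tfrac12V_u(u),
\end{equation}
where $g$ is affine and $V$ is a cubic polynomial with $V(0)=0$. This equation is reversible. Hence a solution which tends to the origin as $x\to-\infty$, and has $u'=u'''=0$ at some point, is a solitary wave, even about that point. Solutions tending to the origin satisfy
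\begin{equation}\label{energy}
2u'u'''-(u'')^2+g(u)(u')^2=V(u),
\end{equation}
and conversely \eqref{energy} implies \eqref{general} wherever $u'\neq0$.

Where $u'\ne0$, we regard $P=(u')^{3/2}$ as a function of $u$. This substitution is familiar in the theory of fourth-order equations; see \cite{PT}. It turns \eqref{energy} into
\begin{equation}\label{Peq}
P_{uu}+\tfrac34\big(gP^{-1/3}-VP^{-5/3}\big)=0.
\end{equation}
The bracket vanishes at $P_0=(V/g)^{3/4}$, and we normalize by this function.

\begin{lem}\label{lem-normal}
Where $g$ and $V$ do not vanish, set $P=P_0Y$ and $\dd\zeta=gV^{-1/2}\dd u$. Then \eqref{Peq} is equivalent to
\begin{equation}\label{normal}
Y''+pY'+rY+h(Y)=0,
\end{equation}
where primes denote $\dd/\dd\zeta$ and
\[
p=\big(\log(Vg^{-1/2})\big)',\qquad \ell=\tfrac34\big(\log(V/g)\big)',\qquad r=\ell'+\ell(p-\ell).
\]
\end{lem}

\begin{proof}
We have $P_0'/P_0=\ell$ and $(\log\zeta_u)'=p-2\ell$. Therefore
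\[
P_{uu}=\zeta_u^2\big(P''+(p-2\ell)P'\big)=\zeta_u^2P_0\,(Y''+pY'+rY).
\]
The remaining terms in \eqref{Peq} equal $\zeta_u^2P_0\,h(Y)$, because $gP_0^{-4/3}=VP_0^{-8/3}=\zeta_u^2$.
\end{proof}

\section{Existence of small-amplitude solitary waves}\label{sec-small}

For $a=0$ and $b<0$, the scaling $u\mapsto5b^2u$, $z=(15|b|/2)^{1/2}x$ transforms \eqref{profile} into the inner equation
\begin{equation}\label{inner}
u''''+u''+u^2+\gamma\big(2uu''+(u')^2\big)=0,\qquad\gamma=-\tfrac52b.
\end{equation}
Its Stokes constant $S(\gamma)$ is defined in Appendix~\ref{app-TP}. We write $\gamma=k^2/12$, and allow $k$ to be complex with $|\Im k|<1$ and $\Re k$ large. The aim of this section is the following result.

\begin{prop}\label{prop-stokes}
For $\Re k$ large, $S(k^2/12)$ extends holomorphically to the half-strip $|\Im k|<1$. There is a real constant $K_*\neq0$ such that, uniformly in this half-strip,
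\[
S(k^2/12)=\ii K_*k^{-23/8}\left(\sin\left(2k+\frac{\pi}{16}\right)+o(1)\right)\qquad\text{as }\Re k\to\infty.
\]
\end{prop}

\subsection{The reduced equation}

Equation \eqref{inner} is \eqref{general} with $g=1+2\gamma u$ and $V=-\frac23u^3$. Put $u=-6/\xi^2$. Then $g=1-k^2/\xi^2$ and $V^{1/2}=12/\xi^3=u_\xi$, so the variable of Lemma~\ref{lem-normal} is
\[
\zeta=\xi+\frac{k^2}{\xi}.
\]
Let $R=\xi-k^2/\xi$. Then $R^2=\zeta^2-4k^2$, $g=R/\xi$ and $(\log\xi)'=1/R$. The coefficients of \eqref{normal} are thus given by
\begin{equation}\label{coeff}
p=-\frac{\zeta}{2R^2}-\frac{11}{2R},\qquad\ell=-\frac{3\zeta}{4R^2}-\frac{15}{4R}.
\end{equation}
They are singular only at $\zeta=\pm2k$. If $d=\min|\zeta\mp2k|$, then $|R|\ge d$ and $|\zeta/R^2|\le1/d$. Together with Cauchy's estimate, this gives
\begin{equation}\label{pr}
|p|\le C_0d^{-1},\qquad|p'|+|r|\le C_0d^{-2}
\end{equation}
on either branch of $R$, with an absolute constant $C_0$.

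Now put $\zeta=\pm2k+s$ and let $\Re k\to\infty$. Locally uniformly in $s\ne0$, we have $p\to-1/(4s)$ and $\ell\to-3/(8s)$. Both singularities therefore lead to the same limiting equation
\begin{equation}\label{limit}
Y''-\frac{1}{4s}Y'+\frac{21}{64s^2}Y+h(Y)=0,
\end{equation}
whose coefficients satisfy \eqref{pr} with $d=|s|$.

\subsection{Non-oscillatory solutions}

\begin{lem}\label{lem-slow}
There are constants $C_1$ and $L$, depending only on $C_0$, with the following properties. Let $\Omega\subset\C$ be open, let $d\colon\Omega\to[L/2,\infty)$ be $1$-Lipschitz, and let $p,r$ be holomorphic in $\Omega$ and satisfy \eqref{pr}.
\begin{enumerate}
\item[(i)] Suppose $\Omega+te_\pm\subset\Omega$ for all $t\ge0$, where either $e_\pm=e^{\pm\ii\pi/4}$ or $e_\pm=\pm\ii$. Then \eqref{normal} has a holomorphic solution in $\Omega$ with
\begin{equation}\label{bound}
|Y-1|+|Y'|\le C_1d^{-2}.
\end{equation}
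\item[(ii)] Two solutions satisfying \eqref{bound} on a complete vertical line coincide on it.
\item[(iii)] Let $Y_1,Y_2$ be solutions satisfying \eqref{bound} in a downward vertical half-strip on which $d\ge|\Im\zeta|-2$, and let $M'/M=-p/2$. Then there is a constant $D$ such that
\begin{equation}\label{jost}
Y_1-Y_2=D\,Me^{-\ii\zeta}\big(1+O(|\Im\zeta|^{-1})\big).
\end{equation}
The error bound is valid for $|\Im\zeta|\ge C$, and its constants depend only on $C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
With $W=Y-1$, the equation reads
\[
W''+W=F(W):=-pW'-r(1+W)-\big(h(1+W)-W\big).
\]
A right inverse of the left-hand side is
\[
\mathcal GF(\zeta)=\frac1{2\ii}\int_{\zeta+e_-\infty}^{\zeta}e^{\ii(\zeta-s)}F(s)\,\dd s-\frac1{2\ii}\int_{\zeta+e_+\infty}^{\zeta}e^{-\ii(\zeta-s)}F(s)\,\dd s.
\]
Both kernels decay exponentially along the rays of integration, and $d(\zeta)\le(1+t)\,d(\zeta+te_\pm)$. Hence
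\[
\|\mathcal GF\|:=\sup d^2\big(|\mathcal GF|+|(\mathcal GF)'|\big)\le C\sup d^2|F|
\]
with an absolute constant. Take $C_1=2CC_0$. On the ball $\|W\|\le C_1$, the map $W\mapsto\mathcal GF(W)$ has Lipschitz constant $O(1/L)$, and it sends $0$ to a function of norm at most $C_1/2$. For large $L$ it is a contraction of this ball, which proves (i).

On a vertical line, $W''+W=0$ has no nonzero bounded solution. So every solution satisfying \eqref{bound} is a fixed point of the same contraction with $e_\pm=\pm\ii$. This proves (ii).

For (iii), the function $v=(Y_1-Y_2)/M$ solves
\[
v''+\big(1+O(d^{-2})\big)v=0,
\]
and grows at most polynomially along each vertical ray, since $|M'/M|\le C_0/d$. By the usual Volterra iteration, on such a ray this equation has a solution $e^{-\ii\zeta}(1+O(|\Im\zeta|^{-1}))$. Every independent solution grows exponentially. This gives \eqref{jost} on each ray. The downward translates of $e^{\ii\zeta}v$ converge locally uniformly to a holomorphic function which depends only on $\Re\zeta$. Hence $D$ is the same on all rays.
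\end{proof}

We apply the lemma on the domains
\[
\Omega_*=\{s:\Re s+|\Im s|>L\},\qquad\Omega^\pm=\pm(2k+\Omega_*),\qquad\Omega^0=\{|\Re\zeta|<2\Re k-L\}.
\]
The sets $\Omega^\pm$ avoid the segment $[-2k,2k]$, and on them we take the branch with $R\sim\zeta$ at infinity. On the strip $\Omega^0$ we take the branch which agrees with this one below the segment. Part (i) gives solutions $Y^+$ in $\Omega^+$ and $Y^0$ in $\Omega^0$. Since $p$ is odd and $r$ is even off the segment, $Y^-(\zeta)=Y^+(-\zeta)$ is a solution in $\Omega^-$. The iteration converges uniformly, so $Y^\pm$ depend holomorphically on $k$.

For $\Im\zeta<-2$ we have $R=(\zeta-2k)^{1/2}(\zeta+2k)^{1/2}$, and both $R$ and $\xi=(\zeta+R)/2$ lie in the lower half-plane. By \eqref{coeff} we may take
\[
M=\xi^{11/4}R^{1/4},
\]
so that $M\sim\zeta^3$ at infinity. Let $D_+$, $D_-$ and $D$ be the constants in \eqref{jost} for the differences $Y^+-Y^0$, $Y^0-Y^-$ and $Y^+-Y^-$, respectively. Then
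\begin{equation}\label{Dsum}
D=D_++D_-.
\end{equation}
The function $D(k)$ is holomorphic, being a locally uniform limit of holomorphic functions.

\begin{lem}\label{lem-SD}
For large real $k$, the number $D(k)$ is real and $S(k^2/12)=8\ii D(k)$.
\end{lem}

\begin{proof}
By uniqueness, $Y^-(\zeta)=\overline{Y^+(-\bar\zeta)}$. Thus $Y^+-Y^-$ is imaginary on the negative imaginary axis. So is $\zeta^3e^{-\ii\zeta}$, and hence $D$ is real.

The original variable $z$ is recovered from $\dd z/\dd\zeta=g^{-1/2}Y^{-2/3}=1+O(\zeta^{-2})$. For large $\zeta\in\Omega^\pm$, define
\[
z^\pm(\zeta)=\zeta+\int_\infty^\zeta\big(g^{-1/2}(Y^\pm)^{-2/3}-1\big)\,\dd\zeta=\zeta+O(\zeta^{-1}),
\]
where the path stays in $\Omega^\pm$. These maps are invertible near infinity in slightly smaller sectors. The functions $u^\pm$ given by $u^\pm(z^\pm(\zeta))=-6/\xi^2$ solve \eqref{inner} and equal $-6z^{-2}+O(z^{-4})$. They are therefore the solutions of Appendix~\ref{app-TP}.

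Integrating from $-\ii\infty$ and using \eqref{jost}, we find that near the negative imaginary axis
\[
z^+-z^-=-\tfrac23\ii D\zeta^3e^{-\ii\zeta}(1+o(1)).
\]
Since $u^+(z^+)=u^-(z^-)$ and $(u^-)'\sim12z^{-3}$, it follows that
\[
u^+(z^+)-u^-(z^+)=-12\zeta^{-3}(z^+-z^-)(1+o(1))=8\ii De^{-\ii z^+}(1+o(1)).\qedhere
\]
\end{proof}

\subsection{The limiting equation}

Let $Y_r$ be the solution of \eqref{limit} in $\Omega_*$ given by Lemma~\ref{lem-slow}. Then $Y_l(s)=Y_r(-s)$ is a solution in $-\Omega_*$, and both are real on the real axis by uniqueness. The intersection of their domains has the two components $\{\pm\Im s>L+|\Re s|\}$. In the lower one, \eqref{jost} takes the form
\begin{equation}\label{K}
Y_r-Y_l=Ks^{1/8}e^{-\ii s}\big(1+O(|\Im s|^{-1})\big)
\end{equation}
on half-strips. The left-hand side is imaginary when $s$ is, so
\[
K=\ii K_1e^{\ii\pi/16}\qquad\text{with }K_1\in\R.
\]

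\begin{lem}\label{lem-K}
The constant $K_1$ is not zero.
\end{lem}

\begin{proof}
Otherwise $Y_r=Y_l$ in the lower component, and by conjugation also in the upper one. The two functions then define a single even holomorphic solution on $\{|\Re s|+|\Im s|>L\}$, which tends to $1$ at infinity. Thus \eqref{limit} has a convergent series solution in powers of $s^{-2}$ with constant term $1$. We show in Appendix~\ref{app-div} that this series diverges.
\end{proof}

\subsection{Small-amplitude solitary waves}

\begin{proof}[Proof of Proposition~\ref{prop-stokes}]
Let $\Re k\to\infty$. By \eqref{bound} and Montel's theorem, the functions $Y^+(2k+s)$ form a normal family in $\Omega_*$. Every limit solves \eqref{limit} and satisfies \eqref{bound} with $d=|s|$, so it equals $Y_r$ by Lemma~\ref{lem-slow}(ii). Treating the other solutions in the same way, we obtain, locally uniformly,
\begin{align*}
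Y^+(2k+s)&\to Y_r(s)\ \text{ in }\Omega_*,& Y^0(2k+s)&\to Y_l(s)\ \text{ for }\Re s<-L,\\
Y^-(-2k+s)&\to Y_l(s)\ \text{ in }-\Omega_*,& Y^0(-2k+s)&\to Y_r(s)\ \text{ for }\Re s>L.
\end{align*}

Fix $s$ with $\Im s<-4$. At $\zeta=2k+s$ we have $\xi\sim k$ and $R\sim(4k)^{1/2}s^{1/2}$. At $\zeta=-2k+s$ we have $\xi\sim e^{-\ii\pi}k$ and $R\sim e^{-\ii\pi/2}(4k)^{1/2}s^{1/2}$. With $m_k=2^{1/4}k^{23/8}$, this gives
\[
M(2k+s)\sim m_ks^{1/8},\qquad M(-2k+s)\sim e^{-23\pi\ii/8}m_ks^{1/8}.
\]

We now evaluate \eqref{jost} for $Y^+-Y^0$ at $\zeta=2k+s$, where $\Re s=-2L$ and $-\Im s$ is large, and compare with \eqref{K}. The error in \eqref{jost} is uniform in $k$, so
\[
\limsup_{\Re k\to\infty}\big|m_ke^{-2\ii k}D_+-K\big|\le C|\Im s|^{-1}.
\]
As $\Im s$ is arbitrary, the left-hand side vanishes. The same argument at $\zeta=-2k+s$ with $\Re s=2L$ applies to $D_-$. Hence
\[
m_kD_+=Ke^{2\ii k}+o(1),\qquad m_kD_-=Ke^{23\pi\ii/8}e^{-2\ii k}+o(1).
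\]
Set $\varphi=2k+\pi/16$. Since $\frac{\pi}{16}+\frac{23\pi}8=3\pi-\frac\pi{16}$, equation \eqref{Dsum} yields
\begin{equation}\label{Dasym}
m_kD=\ii K_1\big(e^{\ii\varphi}-e^{-\ii\varphi}\big)+o(1)=-2K_1\sin\varphi+o(1).
\end{equation}
The proposition follows from Lemmas~\ref{lem-SD} and~\ref{lem-K}, with $K_*=-2^{15/4}K_1$.
\end{proof}

Fix a small $\epsilon>0$. By \eqref{Dasym} and Rouch\'e's theorem, for all large $n$ the function $D$ has exactly one zero $k_n$, counted with multiplicity, in the disc $|2k+\pi/16-n\pi|<\epsilon$. It has no other zeros with large real part in the half-strip. The discs are symmetric about the real axis, on which $D$ is real, so $k_n$ is real. Thus all large positive zeros of $S$ are simple, and they are the numbers $k_n^2/12$, where
\[
2k_n=\left(n-\tfrac1{16}\right)\pi+o(1).
\]
Since $k^2=30|b|$, Theorem~\ref{thm-small} now follows from Theorem~\ref{thm-TP}, with $b_n=-k_n^2/30$.

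\section{Existence of large-amplitude solitary waves}\label{sec-large}

For $a<0$ we introduce parameters $\eta>0$ and $\kappa\in\R$, and a new unknown $w$, by
\begin{equation}\label{scaling}
a=-\frac{3}{10\eta^2},\qquad b=-\frac{\kappa}{5\eta},\qquad u(x)=\frac1{5\eta}\,w\left(\sqrt{\frac{3}{2\eta}}\,x\right).
\end{equation}
Writing $x$ again for the new variable, \eqref{profile} becomes
\begin{equation}\label{weq}
w''''+(w+\kappa)w''+\tfrac12(w')^2-w+\eta w^2=0.
\end{equation}
This is \eqref{general} with $g=w+\kappa$ and $V=w^2-\frac23\eta w^3$, and it makes sense for $\eta=0$ as well. Throughout this section, $w$ is the branch of the unstable manifold of the origin which is positive near $x=-\infty$.

\subsection{The reduced system}

Where $g>0$, we separate the slow motion from the oscillation by setting
\[
\mu=w'+\frac{w'''}{g},\qquad A=w'',\qquad B=\frac{w'''}{\sqrt g},\qquad J=A^2+B^2,\qquad f(w)=\frac{\dd}{\dd w}\frac{V}{2g}.
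\]
The first integral \eqref{energy} becomes
\begin{equation}\label{mu}
g\mu^2=V+J.
\end{equation}
Differentiating, and using \eqref{weq} and \eqref{mu}, we obtain
\begin{equation}\label{system}
\begin{aligned}
w'&=\mu-\frac{B}{\sqrt g},&\qquad\mu'&=f-\frac{A^2}{2g^2},\\
A'&=\sqrt g\,B,&B'&=-\sqrt g\,(A-f)-\frac{J}{2g^{3/2}}+\frac{\mu B}{2g}.
\end{aligned}
\end{equation}
In the polar coordinates $A-f=\rho\cos\vartheta$, $B=-\rho\sin\vartheta$, the last two equations give
\begin{align}
\rho'&=-f_ww'\cos\vartheta+\frac{J}{2g^{3/2}}\sin\vartheta+\frac{\mu}{2g}\,\rho\sin^2\vartheta,\label{rho}\\
\vartheta'&=\sqrt g+O\left(\frac{|f_ww'|+Jg^{-3/2}}{\rho}+\frac{|\mu|}{g}\right).\label{theta}
\end{align}
If $\mu=0$ and $\vartheta\in\pi\mathbb Z$ at the same point, then $w'=w'''=0$ there and $w$ is a solitary wave. In order to shoot with $\vartheta$, we must keep $\rho$ away from zero.

\subsection{The limiting equation}

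\begin{lem}\label{lem-limit}
Let $\kappa=\eta=0$. Then $w'>0$ and $\mu>0$ on $\R$. As $x\to\infty$ we have $w\to\infty$ and $\rho=w^{1/4+o(1)}$.
\end{lem}

\begin{proof}
Here $g=w$, $V=w^2$ and $f=1/2$. We proceed in three steps.

\emph{Step 1: an upper bound.} Along solutions of \eqref{Peq}, the quantity
\[
H=\tfrac12P_w^2+\tfrac98\big(wP^{2/3}+w^2P^{-2/3}\big)
\]
satisfies $0\le H_w\le2H/w$. So $P$ exists and is positive for all $w>0$, and $w'=P^{2/3}\le Cw$ for $w\ge1$. Hence $w$ is defined on $\R$ and increases to infinity. By \eqref{mu}, $\mu$ never vanishes, and it is positive near $x=-\infty$.

In Lemma~\ref{lem-normal} we now have $\zeta=w$ and $Y=w^{-3/4}P=O(w^{3/4})$, and
\[
Y_{ww}+\frac{3}{2w}Y_w-\frac{3}{16w^2}Y+h(Y)=0.
\]
The energy $E=\frac12Y_w^2+\frac98(Y^{1/3}-Y^{-1/3})^2$ satisfies
\[
E_w=-\frac{3}{2w}Y_w^2+\frac{3}{16w^2}YY_w\le-\frac{Y_w^2}{w}+Cw^{-3/2}.
\]
Thus $E$ has a finite limit, and $\int^\infty Y_w^2\,\dd w/w<\infty$. Suppose that the limit were positive, and let $T$ be the period of the solution of $Y_{ww}+h(Y)=0$ with this energy. On every distant interval of length $T$, the function $Y$ would be close to a translate of that solution, and the integral would diverge. Therefore $Y\to1$ and $Y_w\to0$.

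Since $(w')^2=wY^{4/3}$, this gives $w'\sim\sqrt w$ and $A=o(w)$. Then \eqref{energy} gives $w'''=o(w^{3/2})$. Altogether,
\begin{equation}\label{crude}
\rho=o(w),\qquad w'\sim\mu\sim\sqrt w.
\end{equation}

\emph{Step 2: a lower bound.} By \eqref{system}, and minimizing over $B$,
\[
(\rho^2)'=-\frac{BJ}{w^{3/2}}+\frac{\mu B^2}{w}\ge-\frac{J^2}{4\mu w^2}.
\]
By \eqref{mu}, we also have $2\mu w'=\mu^2+(w')^2-B^2/w\ge w$. Hence
\begin{equation}\label{loss}
\frac{\dd\rho^2}{\dd w}\ge-\frac{J^2}{2w^3}.
\end{equation}
We show in Appendix~\ref{app-taylor} that $A>4/5$ at $w=3/2$, so that $\rho>3/10$ there. We claim that
\[
\rho^2>\frac1{25}+\frac1{9w^2}\qquad\text{for all }w\ge\tfrac32.
\]
The right-hand side is less than $(3/10)^2$ in this range, so the claim holds at $w=3/2$. At a first point of equality we would have $J\le(\rho+\frac12)^2<(4/5)^2$, and hence $J^2/2<2/9$. By \eqref{loss}, the left-hand side would then have the larger derivative, which is impossible. In particular $\rho>1/5$, and so $J\le C\rho^2$.

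\emph{Step 3: growth.} Inserting the last bound and \eqref{crude} into \eqref{rho} and \eqref{theta}, we find
\[
\frac{\dd\vartheta}{\dd w}=1+o(1),\qquad\frac{\dd\log\rho}{\dd w}=\frac{\sin^2\vartheta+o(1)}{2w}.
\]
By the first relation, the mean of $\sin^2\vartheta$ over $[w,w+\pi]$ tends to $1/2$. The second then gives $\log\rho=(\frac14+o(1))\log w$.
\end{proof}

\subsection{Large-amplitude solitary waves}

Fix a large number $w_1$. The unstable manifold depends continuously on the parameters. By Lemma~\ref{lem-limit}, there is therefore $\delta_0\in(0,1/w_1)$ such that for $|\kappa|\le\delta_0$ and $0\le\eta\le\delta_0$, the solution $w$ increases with $w'>0$ up to a point $x_1$ at which
\begin{equation}\label{start}
w=w_1,\qquad\mu>0,\qquad w_1^{1/5}<\rho<w_1^{1/3}.
\end{equation}
We choose $\vartheta(x_1)$ to be continuous on this parameter rectangle.

\begin{prop}\label{prop-crest}
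If $w_1$ is large enough, then for $|\kappa|\le\delta_0$ and $0<\eta\le\delta_0$ the function $\mu$ has a first zero $x_2>x_1$. On $[x_1,x_2]$ we have $w>0$ and $\rho>1$. The phase $\Theta(\kappa,\eta)=\vartheta(x_2)$ is continuous, and $\eta\,\Theta\to3$ as $\eta\to0$, uniformly in $\kappa$.
\end{prop}

\begin{proof}
Let $[x_1,x_2)$ be the maximal interval on which
\begin{equation}\label{boot}
\mu>0,\qquad\tfrac12w_1<w<2/\eta,\qquad1<\rho<\sqrt g.
\end{equation}
In the estimates on this interval, constants are independent of $w_1$, $\kappa$ and $\eta$. A calculation gives
\[
f=\frac12-\frac23\eta g+\eta\kappa-\frac{3\kappa^2+2\eta\kappa^3}{6g^2}.
\]
Thus $f$ is bounded, $|f_w|\le C(\eta+w^{-3})\le C/w$, and $J\le C\rho^2\le Cw$. From \eqref{mu} and \eqref{system} we obtain
\begin{equation}\label{slow}
w'=\mu+O(1),\qquad\mu^2=w\left(1-\tfrac23\eta w\right)+O(1),\qquad\mu'=\tfrac12-\tfrac23\eta w+O(w^{-1}).
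\end{equation}
In particular, the solution remains bounded, $|w'|\le C\sqrt w$, and $\eta w\le7/4$.

As long as $w\le1/\eta$, the first two relations in \eqref{slow} give $\mu>0$ and $w'\ge\frac12\sqrt w$. This stage lasts for a time at most $4\eta^{-1/2}$. After $w$ has reached $1/\eta$, we have $\mu\le C\eta^{-1/2}$ and $w'\ge-C$, while $\mu'\le-1/20$ as long as $\eta w\ge9/10$. The second stage therefore lasts for a time at most $C\eta^{-1/2}$, which is too short for $\eta w$ to fall to $9/10$. Combining the two stages,
\begin{equation}\label{integrals}
x_2-x_1\le C\eta^{-1/2},\qquad\int_{x_1}^{x_2}\frac{\dd x}{w}\le Cw_1^{-1/2},\qquad\int_{x_1}^{x_2}|f_ww'|\,\dd x\le C.
\end{equation}

Next we improve the bounds on $\rho$. Since $\mu>0$, equation \eqref{rho} implies
\[
\left(\frac{\rho}{\sqrt g}\right)'\le\frac{|f_ww'|}{\sqrt g}+\frac{J}{2g^2}+\frac{\rho}{\sqrt g}\,\frac{\mu-w'}{2g}\le\frac Cw,
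\qquad
\rho'\ge-|f_ww'|-\frac{C\rho}{w}.
\]
By \eqref{start}, \eqref{integrals} and Gronwall's inequality,
\[
\frac{\rho}{\sqrt g}\le Cw_1^{-1/6}<\frac12,\qquad\rho\ge\frac12w_1^{1/5}-C>2,
\]
provided that $w_1$ is large. So the only condition in \eqref{boot} which can fail at $x_2$ is $\mu>0$. This happens in the second stage, where $\mu'\le-1/20$. Hence $x_2$ is a transversal first zero of $\mu$, and $\Theta$ is continuous.

It remains to let $\eta\to0$, with $w_1$ now fixed. Put $X=\sqrt\eta\,(x-x_1)$, $W=\eta w$ and $Z=\sqrt\eta\,\mu$. By \eqref{slow} and \eqref{integrals}, the variable $X$ ranges over a bounded interval $[0,X_2]$, on which
\[
W_X=Z+O(\sqrt\eta),\qquad Z_X=\tfrac12-\tfrac23W+O(w^{-1}).
\]
The last error has integral $O(\sqrt\eta)$ with respect to $X$, and the initial values of $W$ and $Z$ tend to zero. Hence, uniformly,
\begin{equation}\label{compacton}
W=\tfrac32\sin^2\big(X/\sqrt6\big)+o(1),\qquad Z=\tfrac{\sqrt6}{4}\sin\big(2X/\sqrt6\big)+o(1).
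\end{equation}
Since $Z>0$ before $X_2$, while $Z(X_2)=0$ and $W(X_2)\ge9/10$, we conclude that $X_2\to\pi\sqrt6/2$. Finally, \eqref{theta} gives $\vartheta'=\sqrt w+O(1)$, and so
\[
\eta\,\Theta=\int_0^{X_2}\sqrt W\,\dd X+o(1)\longrightarrow\sqrt{\tfrac32}\int_0^{\pi\sqrt6/2}\sin\big(X/\sqrt6\big)\,\dd X=3.\qedhere
\]
\end{proof}

For every large $n$, the continuous function $\Theta-n\pi$ is negative on the segment $\eta=\delta_0$, $|\kappa|\le\delta_0$, and positive on a parallel segment with $\eta$ small. By the Leray--Schauder continuation principle, its zero set contains a compact connected set joining $\kappa=-\delta_0$ to $\kappa=\delta_0$. Let $\mathcal C_n$ be the image of this set under \eqref{scaling}, and put $\delta=(2/15)^{1/2}\delta_0$. The sets $\mathcal C_n$ are disjoint, because $\Theta$ takes a different value on each of them.

On $\mathcal C_n$ we have $\mu=B=0$ at $x_2$, so $w$ is a positive solitary wave, even about $x_2$. Proposition~\ref{prop-crest} gives $\eta^{-1}=(\pi/3+o(1))n$, which is the stated formula for $a$. The limit of $u/|a|=\frac23W$ follows from \eqref{compacton} and the bound $0<w\le w_1$ for $x\le x_1$. Lastly, $\mathcal C_n$ contains points with $b=\pm\delta|a|^{1/2}$, and $|a|\to\infty$. By connectedness, it meets any given line $b=\text{const}$ once $n$ is large. This completes the proof of Theorem~\ref{thm-large}.

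\appendix

\section{A persistence theorem}\label{app-TP}

We recall the result of Tovbis \& Pelinovsky~\cite{TP} used in Section~\ref{sec-small}, following the formulation and normalization in \cite[Sections 1.3 and 3]{BGLP}. The inner equation \eqref{inner} has unique solutions $u^+$ and $u^-$ satisfying
\[
u^\pm(z)=-6z^{-2}+O(z^{-4})
\]
as $z\to\infty$ in sectors of opening greater than $\pi$, centered on the positive and negative real axis respectively. The \emph{Stokes constant} is
\[
S(\gamma)=\lim_{z\to-\ii\infty}e^{\ii z}\big(u^+(z)-u^-(z)\big),
\]
and it is an analytic function of $\gamma$.

\begin{thm}[\cite{TP}]\label{thm-TP}
Let $b_0<0$ and $\gamma_0=-5b_0/2$. A curve of solitary waves of \eqref{profile} with $a<0$ can bifurcate from the zero solution at $(a,b)=(0,b_0)$ only if $S(\gamma_0)=0$. If $S(\gamma_0)=0$ and $S'(\gamma_0)\ne0$, then there is exactly one such curve.
\end{thm}

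\section{Coefficients in the limiting equations}

\subsection{For small-amplitude solitary waves}\label{app-div}

We prove that the formal solution of \eqref{limit} diverges. Arguments based on sign-definite coefficients go back to \cite{HM,AM}; here the signs become definite once $h$ is inverted. Put $s=\ii\sigma$ and $Y=\sum_{j\ge0}y_j\sigma^{-2j}$ with $y_0=1$. Then \eqref{limit} reads $h(Y)=X$, where
\[
X=Y_{\sigma\sigma}-\frac{Y_\sigma}{4\sigma}+\frac{21Y}{64\sigma^2}=\sum_{j\ge0}\left(4j^2+\frac{5j}2+\frac{21}{64}\right)y_j\sigma^{-2j-2}.
\]
In terms of $Z=Y^{4/3}$, the relation $h(Y)=X$ is $Z=1+\frac43XZ^{5/4}$. Lagrange inversion gives
\[
Y=Z^{3/4}=1+\sum_{n\ge1}\frac{3}{4n}\binom{(5n-1)/4}{n-1}\left(\frac{4X}{3}\right)^n=1+X+\tfrac32X^2+\cdots.
\]
Every coefficient is positive, because $(5n-1)/4>n-2$. By induction, all $y_j$ are positive and
\[
y_{j+1}\ge\left(4j^2+\frac{5j}2+\frac{21}{64}\right)y_j.
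\]
The series therefore has radius of convergence zero.

\subsection{For large-amplitude solitary waves}\label{app-taylor}

Let $\kappa=\eta=0$. We prove that $A>4/5$ at $w=3/2$. The unstable manifold is analytic, so $q=(w')^2$ is an analytic function of $w$ near $0$, of the form $q=w^2+\sum_{j\ge3}q_jw^j$. We have $A=q_w/2$, and \eqref{energy} becomes
\[
qq_{ww}-\tfrac14q_w^2+wq=w^2.
\]
Comparing coefficients gives $q_3=-1/5$, $q_4=1/200$, and, for $j\ge5$,
\[
\big((j-1)^2+1\big)q_j=\frac15\left((j-1)^2-\frac52(j-1)+1\right)q_{j-1}-\frac12\sum_{\substack{i+l=j+2\\ i,l\ge4}}c_{il}\,q_iq_l,
\]
where $c_{il}=(i+l)^2-(i+l)-\frac52il$. In the sum we have $il\ge4(j-2)$, and so
\[
0<c_{il}\le j^2-7j+22\le(j-1)^2+1.
\]
Hence $|q_j|\le\frac15|q_{j-1}|+\frac12\sum|q_i||q_l|$. The partial sums $N_m=\sum_{j=4}^m3^{j-2}|q_j|$ thus satisfy
\[
N_4=0.045,\qquad N_{m+1}\le0.045+\tfrac35N_m+\tfrac12N_m^2.
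\]
Since $0.045+0.084+0.0098<0.14$, induction gives $N_m\le0.14$ for all $m$. So the series converges for $|w|\le3$, and $\sum_{j\ge5}3^{j-2}|q_j|\le0.095$. Using $j\,2^{2-j}\le5/8$ for $j\ge5$, we conclude that
\[
q_w\left(\tfrac32\right)\ge3-\frac{27}{20}+\frac{27}{400}-\frac32\cdot\frac58\cdot0.095>1.62,
\]
and hence $A>4/5$.

\end{document}
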